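# The Exact Feedback–Memory Tradeoff of Multi-Antenna Coded Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L$-antenna MISO broadcast channel with $K$ cache-aided users and cumulative cache size $t$, when at most $C$ users report their channel in each slot. Lampiris, Bazco-Nogueras and Elia stated that the optimal Degrees-of-Freedom (DoF) of one-shot linear schemes is $t+\min(L,C)$. Under uncoded placement and i.i.d. Rayleigh fading, we determine the optimum over *all* delivery schemes, for every cache size and every $C\le L$. For $C=L$, the DoF $t+L$ is information-theoretically optimal. For $C<L$, the value $t+C$ is not optimal, even among one-shot linear schemes, and for integer $t<K-C$ the true optimum is
$$t+C+1-\frac{C}{\max\{t+2,\ t+C-\frac{2t}{K-t+1}\}}.$$
The converse shows that, in any code, a user whose channel is not reported effectively decodes the whole transmit vector down to some power level and gains nothing from what lies below. We also bound the DoF of arbitrary coded placement by $2(t+C+1)$, and extend the tradeoff to multiple transmitters.

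## I. Introduction

Coded caching began with the work of Maddah-Ali and Niesen [1], in which $K$ users share a broadcast link and each stores a fraction $\gamma$ of a library. When $t\triangleq K\gamma$ is an integer, one coded message can serve $t+1$ users, and the normalized delivery time is
$$\mathcal T=\frac{K-t}{t+1}.$$
Under uncoded placement no delivery scheme does better [2], [3], and coded placement gains at most a factor $2.01$ [4]. On a single-antenna wireless channel this corresponds to the DoF $(K-t)/\mathcal T=t+1$, with no Channel State Information at the Transmitter (CSIT).

### A. Multi-antenna cache-aided channels

With $L$ antennas, zero-forcing raises the DoF to $t+L$ [5], [6]. This value is optimal among one-shot linear schemes with uncoded placement [7], and recent constructions such as [8] still work within that class.

The restriction matters. With CSIT from all users, the interference alignment scheme of Hachem, Niesen and Diggavi [9] attains
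$$\frac{KL(t+1)}{K+(L-1)(t+1)},\tag{1}$$
which tends to the *product* $L(t+1)$ as $K$ grows.

### B. Feedback costs in multi-antenna coded caching

Lampiris, Bazco-Nogueras and Elia [7] showed that $t+L$ can be reached with CSIT from only $L$ users at a time. Their main theorem gives $t+\min(L,C)$ as the optimal one-shot linear DoF when $C$ users report.

In view of (1), one must ask whether a general scheme can extract much more from the same feedback. One must also ask whether antennas in excess of $C$ are really useless.

**Example 1.** Let $K=L=2$ and $C=1$. Split each file into three equal parts, stored at no user, at user 1 and at user 2 respectively, so that $t=2/3$. Let the users request $A$ and $B$. Transmit $\mathbf vA_2+\mathbf h_1^\perp B_\emptyset$ while user 1 reports, and $\mathbf vB_1+\mathbf h_2^\perp A_\emptyset$ while user 2 reports. Here $\mathbf v$ is fixed and $\mathbf h_k^\perp$ is orthogonal to the channel of user $k$. Both users decode in both transmissions, so the DoF is $2>t+C$.

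### C. State of art

The closest converse for unrestricted delivery is that of Bazco-Nogueras and Elia [10]. They found the exact tradeoff under uncoded placement when a *fixed* set of at most $L$ users provides CSIT. That model excludes the scheme of [7], whose reporting set changes between transmissions. Other results give constant-factor approximations, for full CSIT [9] or for CSIT of equal partial quality from all users [11]. An exact result is known when every cache is shared by at least $L$ users [12].

A changing reporting set is a form of alternating CSIT, which is difficult even without caches. For two users who report in turn, the sum DoF is $3/2$ [13]. For three users who report in turn, Rassouli, Hao and Clerckx [14] obtained the upper bound $8/5$ using the aligned image sets of Davoodi and Jafar [15]. We know of no earlier tight converse for this case.

### D. Summary of contributions

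1. For $C=L$, we remove both the one-shot and the linearity assumptions from the optimality of $t+L$.
2. For $C<L$, we give two schemes that improve on $t+C$, and prove that together they are optimal at every cache size.
3. For coded placement, we show that the DoF remains additive in $t$ and $C$ up to a factor of two.
4. Without caches, we find the sum DoF for any number of users. In particular, the above bound $8/5$ is replaced by the exact value $3/2$.

### E. Notation

We write $[K]=\{1,\dots,K\}$, and logarithms are binary. For a complex vector $\mathbf z$ and an integer $j\ge0$, we write $[\mathbf z]_j=\lfloor2^{-j}\mathbf z\rfloor$, with the floor applied to each real and imaginary part. For a vector $\ell$ of nonnegative integers, $|\ell|$ is the sum of its entries.

## II. System Model

A transmitter with $L$ antennas holds $N\ge K$ independent uniform files $W^{(1)},\dots,W^{(N)}$ of $F$ bits each. Before the demands and channels are known, user $k$ stores a function $Z_k$ of the library, of at most $\gamma NF$ bits. The placement is *uncoded* if each $Z_k$ is a fixed subset of the library bits.

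User $k$ then requests $W_k\triangleq W^{(d_k)}$, and in slot $s\in[n]$ receives
$$y_k(s)=\mathbf h_k^\dagger(s)\mathbf x(s)+w_k(s),\qquad \sum_s\mathbb E\|\mathbf x(s)\|^2\le nP.$$
All channel coefficients and noise samples are independent $\mathcal{CN}(0,1)$ variables. The receivers know all channels.

**Definition 1 (Feedback cost).** A scheme has feedback cost $C$ if in each slot $s$ the transmitter learns $\mathbf h_k(s)$ only for the users in a set $\lambda(s)$ of size at most $C$. This set may depend on the demands and on earlier reports. The input is an arbitrary function of the library, the demands and the reports.

A delivery time $\mathcal T$ is achievable if for each $P$ there are codes with $F\to\infty$, whose error probability $\epsilon$ vanishes for all demands, such that
$$\limsup_{P\to\infty}\limsup_{F\to\infty}\frac{n\log P}{F}\le\mathcal T.$$
We denote the infimum under uncoded placement by $\mathcal T^\star(t)$. For $t<K$, the optimal DoF is $\mathcal D^\star(t)=(K-t)/\mathcal T^\star(t)$.

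*Structure of the paper.* Section III states the results. Section IV describes the schemes, Section V treats multiple transmitters, and Section VI proves the converse. Section VII concludes, and the appendices contain the remaining proofs.

## III. Main Results and an Example

Unless stated otherwise, $1\le C\le\min(L,K)$. For integers $0\le r\le K-C$, let
$$\rho_r=\frac{r}{K-r+1}+\frac{C}{K-r},\qquad t_r=r-\frac{r}{(K-r+1)\rho_r},$$
and define the memory–time pairs
$$\mathsf Q^1_r=\Big(r,\frac{K-r}{r+C}\Big),\qquad \mathsf Q^2_r=\Big(t_r,\frac1{\rho_r}\Big),\qquad \mathsf Q^3_r=\Big(r-1,\frac{K-r+1}{r(1+\frac C{r+1})}\Big),$$
the last only for $r\ge1$.

**Theorem 1.** *On $[0,K]$, the optimal delivery time $\mathcal T^\star$ is the lower convex envelope of $(K,0)$ and*

- *the points $\mathsf Q^1_r$, if $C=L$;*
- *the points $\mathsf Q^2_r$ and $\mathsf Q^3_r$, if $C<L$.*

*In particular, $\mathcal D^\star(t)=K$ for $K-C\le t<K$, and for integers $0\le t<K-C$,*
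$$\mathcal D^\star(t)=\begin{cases}t+L,&C=L,\\[1mm] t+C+1-\dfrac{C}{\max\{t+2,\ t+C-\frac{2t}{K-t+1}\}},&C<L.\end{cases}\tag{2}$$

*Proof.* Section IV gives the schemes and Section VI the converse. The upper bound in the second line of (2) is evaluated in Appendix II-A. ∎

**Theorem 2.** *Let $0<t<K$. With arbitrary, possibly coded, placement, the DoF is at most $2(t+C+1)$. If $C=L$, it is at most $2(t+L)$.*

*Proof.* See Appendix II-B. ∎

**Corollary 1.** *Without caches, and with $C<\min(L,K)$, the optimal sum DoF is $\max(C,3/2)$.*

This is (2) at $t=0$, since time sharing over permutations of the users equalizes their rates.

**Remark 1.** For $C<L$ and integer $1\le t<K-C$, the value (2) lies strictly between $t+C$ and $t+C+1$, and does not depend on $L$. Thus one antenna beyond the feedback budget helps, and further antennas do not.

**Remark 2.** In that range our one-shot linear Scheme 2 already exceeds $t+C$, so [7, Theorem 1] needs correction for $C<L$. Its proof applies a bound for packets of equal order [7, Corollary 2] to transmissions that may mix orders.

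The definition of feedback cost in [7] also limits the number of precoders to $C$, although its converse uses only the number of reporting users. Our schemes use $C$ precoders when $C=L$, and $C+1$ when $C<L$. Appendix II-C shows that $t+C$ can be exceeded with only $C$ precoders as well.

**Remark 3.** If $L<C$, we may discard reports or add antennas. Theorem 1 then gives $t+L\le\mathcal D^\star(t)\le t+C$ for integer $t\le K-C$. A multiplicative gain such as (1) therefore requires correspondingly large feedback.

### Intuition and an example of the scheme

The spare antenna provides a beam that no reporting user hears. Packets on this beam need not be cached by any reporting user, which saves memory. The non-reporting users must still cancel the other beams, but they can do so with packets decoded in other slots as well as with cached ones.

**Example 2.** Let $K=3$, $L=2$, $C=1$ and $t=1$. The scheme of [1] produces three XORs $X_{12},X_{13},X_{23}$, each of size $1/3$ and each wanted by two users. Remove a piece of size $1/12$ from each XOR, leaving $X'_{ij}$ of size $1/4$. Concatenate the three pieces into a packet $S$ of size $1/4$.

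With users 1, 2 and 3 reporting in turn, transmit
$$\mathbf vS+\mathbf h_1^\perp X'_{23},\qquad \mathbf vS+\mathbf h_2^\perp X'_{13},\qquad \mathbf vS+\mathbf h_3^\perp X'_{12}.$$
Each user decodes $S$ while it reports, and subtracts $S$ from the other two transmissions. The delivery time is $3/4$ and the DoF is $8/3$, compared with $t+C=2$. By (2), this is optimal.

## IV. Description of the Scheme

Scheme $i\in\{1,2,3\}$ attains $\mathsf Q^i_r$. Scheme 1 works for all $C\le L$. Its performance is known from [7], [16], and we include it for completeness. Schemes 2 and 3 need $C<L$. Scheme 3 builds on the two-user alternating scheme of [13].

*Precoder design.* Fix a reporting set $\lambda$ of size $C$. For $i\in\lambda$, let $\mathbf v_i$ be a unit vector that is orthogonal to the channels of $\lambda\setminus\{i\}$ and depends only on them. If $C<L$, define $\mathbf v_0$ in the same way for the whole of $\lambda$.

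A *block* is a long run of slots with the same $\lambda$. In a block, each packet is sent as a Gaussian codeword of rate $\log P-O(1)$, and we identify packets with their codewords. A user for which all packets but one are nulled or known sees a point-to-point Rayleigh channel, and decodes that packet. The delivery time is thus the number of blocks divided by the number of packets per file.

### A. Placement phase

Each file is split into subfiles $W^{(j)}_\tau$, where $\tau\subset[K]$ is the set of users that store the subfile. The size of a subfile depends only on $|\tau|$. Scheme 1 uses $|\tau|=r$, Scheme 2 uses $|\tau|\in\{r-1,r\}$, and Scheme 3 uses $|\tau|=r-1$.

### B. Delivery phase

Each scheme runs over all disjoint pairs $\lambda,\pi\subseteq[K]$ with $|\lambda|=C$ and $|\pi|=r$.

*Scheme 1.* For each pair and each $i_0\in\lambda$, send the block
$$\mathbf x=\sum_{i\in\lambda}\mathbf v_iW^{(d_i)}_\pi+\mathbf v_{i_0}\sum_{k\in\pi}W^{(d_k)}_{(\pi\setminus\{k\})\cup\{i_0\}}.$$

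*Scheme 2.* For each pair, send the block
$$\mathbf x=\sum_{i\in\lambda}\mathbf v_iW^{(d_i)}_\pi+\mathbf v_0\sum_{k\in\pi}W^{(d_k)}_{\pi\setminus\{k\}}.$$

In both schemes, each occurrence of a subfile stands for a new packet of it. By symmetry, the number of occurrences of $W^{(d_k)}_\tau$ with $k\notin\tau$ depends only on $|\tau|$, and we take this number as its size. At each user in $\lambda\cup\pi$, every unwanted packet is nulled or cached. Hence all requests are met.

*Scheme 3.* It suffices to deliver each XOR $X_\pi=\bigoplus_{k\in\pi}W^{(d_k)}_{\pi\setminus\{k\}}$ to all users in $\pi$. Let $\nu=\binom{K-r-1}{C-1}$. Divide $X_\pi$ into

- $\binom{K-r}{C}$ packets $X_{\pi,\lambda}$, one for each $\lambda$ disjoint from $\pi$;
- $K-r$ pieces, each $\nu/(r+1)$ packets long, one for each set $\mu\supset\pi$ of size $r+1$.

For each $\mu$, concatenate its $r+1$ pieces into a string $S_\mu$ of $\nu$ packets. For each pair $(\lambda,\pi)$, send
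$$\mathbf x=\sum_{i\in\lambda}\mathbf v_i\,\big(\text{one packet of }S_{\pi\cup\{i\}}\big)+\mathbf v_0X_{\pi,\lambda}.$$
For fixed $\mu$ and $i\in\mu$, exactly $\nu$ blocks have $\pi=\mu\setminus\{i\}$ and $i\in\lambda$. In these blocks, the beam $\mathbf v_i$ carries the $\nu$ different packets of $S_\mu$.

A reporting user hears only its own beam, so every member of $\mu$ learns $S_\mu$. Each user in $\pi$ can then cancel the whole first sum and decode $X_{\pi,\lambda}$. It thereby obtains all of $X_\pi$.

### C. Evaluating the scheme's performance

Scheme 1 has $t=r$ and serves $r+C$ users per block, which gives $\mathsf Q^1_r$.

For Scheme 2, suppose that each file has $c$ packets stored at exactly $v$ users. The users then need $(K-v)c$ such packets in total. Hence, per block sent, each file has $r/(K-r+1)$ packets stored $r-1$ times and $C/(K-r)$ packets stored $r$ times. This gives $\mathsf Q^2_r$.

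Scheme 3 sends $\binom Kr\binom{K-r}C$ blocks, and each file has $\binom K{r-1}\binom{K-r}C(1+\frac C{r+1})$ packets. This gives $\mathsf Q^3_r$. Memory sharing yields the envelopes in Theorem 1.

Now let $t<K-C$ be an integer. Scheme 3 with $r=t+1$ has DoF $t+C+1-C/(t+2)$. Alternatively, combine Scheme 2 for $r=t$ and for $r=t+1$, with numbers of blocks in the ratio
$$C(K-t+1):t(K-t-1).$$
Equally many packets are then stored $t-1$ and $t+1$ times, so the cumulative cache size is $t$. The average number of users served per block is
$$t+C+1-\frac{C}{t+C-\frac{2t}{K-t+1}}.$$
The better of the two options attains (2).

## V. Extension to the Multi-Transmitter Environment

Consider $K_T$ transmitters with $L_T$ antennas each. Each stores a fraction $t_T/K_T$ of the library, where $t_T\in[K_T]$. A reporting user reveals its whole channel to all transmitters.

**Corollary 2.** *If $1\le C\le K$ and $C<L_Tt_T$, the optimal delivery time under uncoded placement is that of Theorem 1 for $C<L$.*

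*Proof.* Split each file into equal parts, one for each set of $t_T$ transmitters, and store each part at its set. Each set acts as one transmitter with $L_Tt_T>C$ antennas, and delivers its parts as in Section IV. For the converse, let all transmitters cooperate and apply Theorem 1 with $L=K_TL_T$. ∎

## VI. Converse

The proof has three steps.

1. We identify the parts of the transmit signal that each user effectively decodes, and bound the information they bring to that user.
2. We bound from below the information that these parts must carry. A part is weighted according to how many users decode it.
3. We choose the weights so that the bound meets the schemes.

### A. Preliminary definitions

Fix a code and a demand vector with distinct entries. We may assume $|\lambda(s)|=C$. Put $m=\lceil\frac12\log P\rceil$, and let $\chi=1$ if $C=L$ and $\chi=0$ otherwise. We write $a\lesssim b$ for
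$$a\le b+O(n\log\log P+\epsilon F),$$
where the constant depends only on $K$, $L$ and the fixed weights in use.

Let $\mathbf M(s)$ be the $L\times L$ matrix whose first $C$ rows are $\mathbf h_k^\dagger(s)$, $k\in\lambda(s)$, and whose other entries are fresh independent $\mathcal{CN}(0,1)$ variables. Let $\Theta=(\lambda(s),\mathbf M(s))_s$, and let $G$ collect all unreported channels. The vector
$$\mathbf u(s)=\mathbf M(s)\mathbf x(s)$$
is a function of the library and $\Theta$. Its first $C$ coordinates are the noiseless outputs of the reporting users.

The variable $\Theta$ is independent of the library. Given both, the entries of $G$ are still i.i.d. $\mathcal{CN}(0,1)$. Consequently, in an entropy that is conditioned on $\Theta$ and involves only functions of the library and $\Theta$, we may freely add $G$ to the conditioning.

We will assign to each user *levels* $\ell_k(s)\in\{0,\dots,m\}$. These are functions of the library and $\Theta$, with $\ell_k(s)=0$ whenever $k\in\lambda(s)$. Define
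$$\Omega=\big(\Theta,\ ([\mathbf u(s)]_m)_s,\ (\ell_k(s))_{k,s}\big),$$
and let $E_k=(E_k(s))_s$, where
$$E_k(s)=\begin{cases}[\mathbf h_k^\dagger(s)\mathbf x(s)]_0,&k\in\lambda(s),\\ [\mathbf u(s)]_{\ell_k(s)},&k\notin\lambda(s).\end{cases}$$
For a level vector $\ell$, put $Y_k^\ell=([\mathbf h_k^\dagger(s)\mathbf x(s)]_{\ell(s)})_s$.

The following facts, checked in Appendix I-A, hold for level vectors $\ell\le\ell'$ determined by $\Omega$.

- **(F1)** $H(\Omega\mid\Theta)\lesssim0$.
- **(F2)** $H(Y_k^\ell\mid Y_k^{\ell'},\Omega)\le2\,\mathbb E(|\ell'|-|\ell|)$.
- **(F3)** Suppose that $(V,\Omega)$ determines the $s$-th entry of $Y_k^\ell$ when $k\in\lambda(s)$, and determines $[\mathbf u(s)]_{\ell(s)}$ when $k\notin\lambda(s)$. Then $H(Y_k^\ell\mid V,\Omega,G)\lesssim0$.

### B. Bounding what the users can decode

**Lemma 1.** *For any placement, the levels can be chosen so that, for every $k$,*
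$$H(E_k\mid Y_k^{\ell_k},Z_k,\Omega,G)\lesssim0,\tag{3}$$
$$H(W_k\mid E_k,Z_k,\Omega)\lesssim0.\tag{4}$$

*Proof.* See Appendix I. ∎

By (3), a non-reporting user recovers all $L$ coordinates of $\mathbf u(s)$ above its level, using only observations above its levels. By (4), it needs nothing below them.

Call $(s,j)$, with $s\in[n]$ and $0\le j<m$, a *cell*, and let
$$\pi(s,j)=\{k\notin\lambda(s):\ell_k(s)\le j\}.$$
The cell contains $L$ *symbols* $[u_i(s)]_j$. For $i\le C$, the *audience* of symbol $i$ is $\pi(s,j)$ together with the $i$-th reporting user. For $i>C$, it is $\pi(s,j)$. All audiences are determined by $\Omega$.

Let $E_k^{>b}$ be the collection of symbols whose audience contains $k$ and has more than $b$ members. Given $\Omega$, the variables $E_k^{>0}$ and $E_k$ determine each other. For $b\in[K]$ define
$$c_b=\sum_kH(E_k^{>b-1}\mid E_k^{>b},Z_k,\Omega).$$
The chain rule gives
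$$\sum_{b\le\beta}c_b=\sum_kH(E_k\mid E_k^{>\beta},Z_k,\Omega).\tag{5}$$

**Lemma 2.** *Let $\varphi:[K]\to[0,\infty)$ be nonincreasing, and put*
$$g(r)=C\varphi(r+1)+r\varphi(r+\chi),\qquad0\le r\le K-C,$$
*where the last term is zero for $r=0$. Then*
$$\sum_b\varphi(b)c_b\lesssim n\log P\cdot\max_rg(r).$$

*Proof.* Consider a cell with $|\pi(s,j)|=r$. Give it *rank* $r+1$ for each user in $\lambda(s)$, and rank $r+\chi$ for each user in $\pi(s,j)$. In either case, the rank is the smallest audience size among that user's symbols in the cell.

Fix $k$ and $\beta\in[K]$. In slot $s$, the cells of user $k$ are those with $j\ge\ell_k(s)$, and their rank is nondecreasing in $j$. So those of rank at most $\beta$ form an interval $\ell_k(s)\le j<\ell'(s)$. The variable $E_k^{>\beta}$ satisfies the hypothesis of (F3) for $\ell'$. If $\ell'(s)=m$, the required value is part of $\Omega$.

Using (3), followed by (F3) and (F2), we get
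$$H(E_k\mid E_k^{>\beta},Z_k,\Omega)\lesssim H(Y_k^{\ell_k}\mid E_k^{>\beta},\Omega,G)\lesssim2\,\mathbb E(|\ell'|-|\ell_k|).$$
The difference $|\ell'|-|\ell_k|$ counts the cells of rank at most $\beta$ for user $k$. Summing over $k$ and using (5),
$$\sum_{b\le\beta}c_b\lesssim2\,\mathbb E\sum_{(s,j)}\big(C\,\mathbb 1\{r+1\le\beta\}+r\,\mathbb 1\{r+\chi\le\beta\}\big),$$
where $r=|\pi(s,j)|$. Multiply by $\varphi(\beta)-\varphi(\beta+1)\ge0$, with $\varphi(K+1)=0$, and sum over $\beta$. The right side becomes $2\,\mathbb E\sum_{(s,j)}g(r)\le2mn\max_rg(r)$. ∎

### C. Lower bound on the information to be delivered

The next lemma adapts the user-ordering argument of [2], [3]. Let $\prec$ be a uniformly random ordering of the users. We write $W_{\prec k}$ for the files requested by the users before $k$, and use $Z_{\preceq k}$ and similar symbols in the same way.

**Lemma 3.** *For any placement, any $0\le\beta\le K$ and any $q\in[K]$,*
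$$\mathbb E_\prec\sum_{k\text{ among the first }q}I(W_k;E_k^{>\beta},\Omega\mid Z_{\preceq k},W_{\prec k})\lesssim\sum_{b>\beta}\min\Big(\frac1b,\frac qK\Big)c_b.$$

*Proof.* Write $V_k=E_k^{>\beta}$. Consider first the natural ordering, and set
$$\Phi_k=H(V_{\le k}\mid Z_{\le k},W_{\le k},\Omega)\ge0,\qquad\Phi_0=0.$$
Then
$$\begin{aligned}\Phi_k+I(W_k;V_k\mid Z_{\le k},W_{<k},\Omega)&\le H(V_{\le k}\mid Z_{\le k},W_{<k},\Omega)\\&\le\Phi_{k-1}+H(V_k\mid V_{<k},Z_k,\Omega).\end{aligned}$$
Sum over $k\le q$, and note that $I(W_k;\Omega\mid Z_{\le k},W_{<k})\le H(\Omega\mid\Theta)\lesssim0$. The same argument applies to every ordering. Hence the left side of the lemma is
$$\lesssim\mathbb E_\prec\sum_{k\text{ among the first }q}H(V_k\mid V_{\prec k},Z_k,\Omega).\tag{6}$$

Fix $k$ and a value $\Omega=\omega$. List the symbols $e$ of $V_k$ by nonincreasing audience size. Let $\eta_e$ be the entropy of $e$ given the earlier symbols in the list, $Z_k$ and $\Omega=\omega$.

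If a member of the audience of $e$ precedes $k$, then $e$ is part of $V_{\prec k}$. The chain rule therefore gives
$$H(V_k\mid V_{\prec k},Z_k,\Omega=\omega)\le\sum_e\eta_e\,\mathbb 1\{k\text{ is first in the audience of }e\}.$$
For an audience of size $b$, the probability that $k$ is both first in it and among the first $q$ users is at most $\min(1/b,q/K)$. The terms $\eta_e$ with audience size $b$, summed over $e$ and $k$ and averaged over $\omega$, give $c_b$. Substituting in (6) proves the lemma. ∎

For the rest of this section, the placement is uncoded. A *missing bit* is a bit $x$ of some $W_k$ that is not in $Z_k$. Let $a(x)$ be one plus the number of users that store $x$.

**Lemma 4.** *Let $p$ be concave and nondecreasing on $\{0,\dots,K\}$, with $p(0)=0$, and put $\varphi(b)=p(b)/b$. Then*
$$\sum_{x\text{ missing}}\varphi(a(x))\lesssim\sum_b\varphi(b)c_b.$$

*Proof.* Every such $p$ is a nonnegative combination of the functions $\min(b,\beta)$, $\beta\in[K]$. So we may take $\varphi(b)=\min(1,\beta/b)$.

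List the missing bits of each $W_k$ in a fixed order, and define
$$\iota(x)=1-H(x\mid E_k^{>\beta},\Omega,Z_k,\text{ earlier missing bits of }W_k)\in[0,1].$$
By (4) and (5),
$$\sum_x(1-\iota(x))=\sum_kH(W_k\mid E_k^{>\beta},Z_k,\Omega)\lesssim\sum_{b\le\beta}c_b.\tag{7}$$

Next, take $q=K$ in Lemma 3 and expand each mutual information over the missing bits of $W_k$. With probability $1/a(x)$, user $k$ precedes all users that store $x$. In that event, $x$ is independent of $Z_{\preceq k}$, $W_{\prec k}$ and the earlier bits taken together, so its term is at least $\iota(x)$. All other terms are nonnegative. Thus
$$\sum_x\frac{\iota(x)}{a(x)}\lesssim\sum_{b>\beta}\frac{c_b}b.\tag{8}$$
Add $\beta$ times (8) to (7), and use $1-\iota+\iota\beta/a\ge\min(1,\beta/a)$. ∎

### D. Tightening the lower bound

Take an affine function $\Lambda(v)=\kappa(K-v)-\delta$ with $\kappa,\delta\ge0$ and $\Lambda(0)>0$. Define
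$$p_0(b)=\frac{b\,\Lambda(b-1)}{K-b+1}=b\Big(\kappa-\frac{\delta}{K+1-b}\Big),\qquad0\le b\le K.$$
This function is concave, and its largest maximizer $b^*$ is at least 1. Let $p(b)=p_0(\min(b,b^*))$ and $\varphi(b)=p(b)/b$. Then $p$ is concave and nondecreasing, $p\ge p_0$, and $\varphi$ is nonincreasing. So Lemmas 2 and 4 both apply.

Let $f_v$ be the fraction of library bits stored at exactly $v$ users, so that $\sum_vvf_v\le t$. Average over the $N$ cyclic shifts of the demand vector $(1,\dots,K)$ modulo $N$. The left side of Lemma 4 becomes
$$F\sum_{v<K}f_v(K-v)\varphi(v+1)\ge F\sum_{v\le K}f_v\Lambda(v)\ge F\Lambda(t).$$
Combining the two lemmas, and letting first $F$ and then $P$ tend to infinity, we obtain
$$\mathcal T^\star(t)\cdot\max_{0\le r\le K-C}g(r)\ge\Lambda(t).\tag{9}$$

Now let $\Lambda$ be the line through any linear piece of the envelope in Theorem 1. The envelope is convex, is positive on $[0,K)$ and vanishes at $K$, so $\Lambda$ has the required form. It also lies on or below all the listed points. It suffices to show that $g\le1$.

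*Case $C=L$.* For $r<b^*$, the point $\mathsf Q_r^1$ gives
$$g(r)=\frac{(r+C)\Lambda(r)}{K-r}\le1.$$
For $r\ge b^*$, we have $g(r)=p(b^*)\frac{r+C}{r+1}\le g(b^*-1)\le1$.

*Case $C<L$.* For $r<b^*$, the point $\mathsf Q_r^2$ gives
$$g(r)=\frac{r\Lambda(r-1)}{K-r+1}+\frac{C\Lambda(r)}{K-r}=\rho_r\Lambda(t_r)\le1.$$
For $b^*\le r\le K-C$, the point $\mathsf Q^3_{b^*}$ gives
$$g(r)=p_0(b^*)\Big(1+\frac C{r+1}\Big)\le p_0(b^*)\Big(1+\frac C{b^*+1}\Big)\le1.$$

Hence $\mathcal T^\star$ equals the envelope. The first line of (2) follows from the convexity of $(K-r)/(r+C)$. Finally, all listed points lie on or above the line $(K-t)/K$, which Scheme 1 and memory sharing attain for $t\ge K-C$. ∎

## VII. Conclusion

Under uncoded placement, we have found the information-theoretic tradeoff between memory and delivery time whenever the number of reporting users is at most the number of antennas. With $C=L$ reports, neither alignment nor nonlinear coding improves on $t+L$. With $C<L$, one spare antenna gives the additional gain in (2).

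The exact tradeoff remains open for $C>L$ and for coded placement, where we have only Remark 3 and Theorem 2. Our converse also uses the independence of the fading across slots, and does not cover block fading.

## Appendix I. Proof of Lemma 1

The collision estimate below is the one underlying aligned image sets [15]. Here it is used to select the levels. The conclusion resembles the choice between decoding interference and treating it as noise that is known for random code ensembles [17], but it applies to every code.

### A. Elementary estimates

*Proof of (F1).* The levels have entropy at most $Kn\log(m+1)$. Any integer random variable $V$ satisfies $H(V)\le2\,\mathbb E\log(1+|V|)+2$, by comparison with the distribution proportional to $(1+|v|)^{-2}$. Each real coordinate of $[\mathbf u(s)]_m$ has magnitude at most $1+\|\mathbf M(s)\|\,\|\mathbf x(s)\|/\sqrt P$. By the power constraint, their total entropy is $O(n)$.

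*Proof of (F2).* Refining a complex number by one level takes two bits.

*Proof of (F3).* Given $[\mathbf u(s)]_{\ell(s)}$ and the channels, the number $2^{-\ell(s)}\mathbf h_k^\dagger(s)\mathbf x(s)$ lies in a known disc of radius
$$R=\sqrt{2L}\,\|\mathbf h_k(s)\|\,\|\mathbf M(s)^{-1}\|.$$
Its floor takes at most $(2R+2)^2$ values. For Gaussian matrices $\mathbb E\log(1+R)$ is finite, so the total entropy is $O(n)$.

*Removing the noise.* Each entry of $y_k-Y_k^0$ has second moment at most 3, and the noise has variance 1. Hence $I(W_k;y_k\mid Y_k^0,Z_k,\Theta,G)\le n\log3$. Fano's inequality then gives
$$H(W_k\mid Y_k^0,Z_k,\Theta,G)\lesssim0.\tag{10}$$

### B. Choice of the levels

Fix $k$, write $Y=Y_k^0$, and let $\sigma=\{s:k\notin\lambda(s)\}$. Let $A$ consist of $\Theta$, $([\mathbf u(s)]_m)_s$, $Z_k$, $W_k$, and the entries of $Y$ outside $\sigma$.

Given $A$, draw an independent copy $\mathbf u'$ of the sequence $\mathbf u$, independently of $G$. Let $Y'$ be the quantized output that $\mathbf u'$ produces through the same channels. We write $\|\cdot\|_\infty$ for the largest magnitude of a real coordinate. For $\ell\in\{0,\dots,m\}^\sigma$, define
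$$B_\ell=\Pr\big(\|\mathbf u(s)-\mathbf u'(s)\|_\infty<2^{\ell(s)}\ \ \forall s\in\sigma\ \big|\ \mathbf u,A\big).$$
Choose $\ell_k$ on $\sigma$ to be the lexicographically first maximizer of $4^{-|\ell|}B_\ell$. It is a function of the library and $\Theta$, as required.

Let $j(s)$ be the least $j\ge0$ with $\|\mathbf u(s)-\mathbf u'(s)\|_\infty<2^j$. Since $A$ contains $[\mathbf u(s)]_m$, we have $j(s)\le m$. Given $(\mathbf u,\mathbf u',A)$, the output differences
$$\mathbf h_k^\dagger(s)\mathbf M(s)^{-1}(\mathbf u(s)-\mathbf u'(s)),\qquad s\in\sigma,$$
are independent complex Gaussians. When $j(s)\ge1$, the variance is at least $4^{j(s)-1}/\|\mathbf M(s)\|^2$.

Equal quantized outputs require a squared difference below 2. In slot $s$, this has probability at most
$$\zeta_s4^{-j(s)},\qquad\text{where }\zeta_s=\max(1,8\|\mathbf M(s)\|^2).$$
The bound holds trivially when $j(s)=0$. Summing over the possible vectors $(j(s))_{s\in\sigma}$,
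$$\Pr(Y'=Y\mid\mathbf u,A)\le\Big(\prod_s\zeta_s\Big)\sum_\ell4^{-|\ell|}B_\ell\le\Big(\prod_s\zeta_s\Big)(m+1)^n4^{-|\ell_k|}B_{\ell_k}.$$
By Jensen's inequality,
$$H(Y\mid A,G)=\mathbb E[-\log\Pr(Y'=Y\mid\mathbf u,A,G)]\ge\mathbb E[-\log\Pr(Y'=Y\mid\mathbf u,A)].$$
Therefore
$$\mathbb E[-\log B_{\ell_k}]+2\,\mathbb E|\ell_k|\lesssim H(Y\mid A,G).\tag{11}$$

To interpret the first term, let $\xi=(\xi(s))_{s\in\sigma}$ range over sequences of vectors with Gaussian-integer entries, and put
$$Q(\ell,\xi\mid A)=(m+1)^{-n}9^{-Ln}\Pr\big(\|[\mathbf u'(s)]_{\ell(s)}-\xi(s)\|_\infty\le1\ \ \forall s\in\sigma\ \big|\ A\big).$$
The total mass of $Q(\cdot,\cdot\mid A)$ is at most 1. Real numbers that differ by less than $2^j$ have level-$j$ quantizations that differ by at most 1. Hence
$$Q\big(\ell_k,(E_k(s))_{s\in\sigma}\mid A\big)\ge(m+1)^{-n}9^{-Ln}B_{\ell_k}.$$
The entries of $E_k$ outside $\sigma$ are part of $A$. Gibbs' inequality thus gives $H(\ell_k,E_k\mid A)\lesssim\mathbb E[-\log B_{\ell_k}]$.

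Set $\Gamma=(A,\Omega,G)$. Combining the last bound with (11) and (F1) yields
$$H(E_k\mid\Gamma)+2\,\mathbb E|\ell_k|\lesssim H(Y\mid\Gamma).\tag{12}$$

### C. Decoding above the levels

Let $\hat Y=Y_k^{\ell_k}$, which is a function of $(Y,\Omega)$. By (F3),
$$H(\hat Y\mid E_k,\Omega,G)\lesssim0.\tag{13}$$
It follows that
$$H(Y\mid\Gamma)=H(\hat Y\mid\Gamma)+H(Y\mid\hat Y,\Gamma)\lesssim H(E_k\mid\Gamma)-H(E_k\mid\hat Y,\Gamma)+H(Y\mid\hat Y,\Gamma).$$
Comparison with (12) gives
$$H(E_k\mid\hat Y,\Gamma)+\big[2\,\mathbb E|\ell_k|-H(Y\mid\hat Y,\Gamma)\big]\lesssim0.\tag{14}$$

The pair $(\hat Y,\Gamma)$ is equivalent to $(\hat Y,W_k,Z_k,\Omega,G)$. Moreover, (F2) gives $H(Y\mid\hat Y,Z_k,\Omega,G)\le2\,\mathbb E|\ell_k|$. So the bracket in (14) is at least $I(W_k;Y\mid\hat Y,Z_k,\Omega,G)$. By (10),
$$H(W_k\mid\hat Y,Z_k,\Omega,G)\lesssim I(W_k;Y\mid\hat Y,Z_k,\Omega,G).$$
Thus (14) implies
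$$H(W_k,E_k\mid\hat Y,Z_k,\Omega,G)\lesssim0.$$
This proves (3). Together with (13), it gives $H(W_k\mid E_k,Z_k,\Omega,G)\lesssim0$. Dropping $G$, as permitted in Section VI-A, proves (4). ∎

## Appendix II. Additional Proofs and Material

### A. The closed form for integer $t$

Let $C<L$, let $t<K-C$ be an integer, and put $j=K-t\ge2$. In Section VI-D take $\delta=1$ and $\kappa=\max(\kappa_1,\kappa_2)$, where
$$\kappa_1=\frac{K+1}{j(j-1)},\qquad\kappa_2=\frac{K+1}{j(j+1)}+\frac C{j(j-1)}.$$
Direct calculation gives
$$j(j-1)\Big(\kappa_1-\frac1j\Big)=t+2,\qquad j(j-1)\Big(\kappa_2-\frac1j\Big)=t+C-\frac{2t}{K-t+1}.\tag{15}$$
The function $g_0(r)=p_0(r)+C\big(\kappa-\frac1{K-r}\big)$ is concave, and equals $g(r)$ for $r<b^*$. Also
$$p_0(t+2)-p_0(t+1)=\kappa-\kappa_1,\qquad g_0(t+1)-g_0(t)=\kappa-\kappa_2.$$
Hence $b^*\ge t+2$, and $g$ is nondecreasing up to $t+1$. We claim that it is nonincreasing afterwards.

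If $\kappa=\kappa_1$, then $p$ is constant from $t+1$ on, and the claim is immediate.

Otherwise $\kappa=\kappa_2>\kappa_1$, and (15) forces $C>2$. Concavity of $g_0$ shows that $g$ is nonincreasing from $t$ to $b^*-1$. It is also nonincreasing from $b^*$ on. Only the step to $b=b^*$ remains, and only if $b\le K-C$. Write $\Delta_b=p(b)-p(b-1)$. We know that
$$0\ge g(b-1)-g(b-2)=\Delta_{b-1}-\frac{C(\varphi(b)-\Delta_b)}{b-1}.$$
Thus $C\varphi(b)\ge(b-1)\Delta_{b-1}+C\Delta_b\ge(b+1)\Delta_b$, and so
$$g(b)-g(b-1)=\Delta_b-\frac{C\varphi(b)}{b+1}\le0.$$

The maximum in (9) is therefore $g(t+1)$. Since $\Lambda(t)=j\varphi(t+1)$, we obtain
$$\mathcal D^\star(t)\le\frac{g(t+1)}{\varphi(t+1)}=t+1+C-\frac C{j(j-1)(\kappa-1/j)}.$$
By (15), this is the second line of (2). ∎

### B. Proof of Theorem 2

Put $z=(K+1)/(t+1)$ and $q=\lfloor z\rfloor\in[K]$. Apply (4), Lemma 3 with $\beta=0$, and Lemma 2 with $\varphi(b)=\min(1/b,q/K)$. None of these assumes uncoded placement. Since
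$$g(r)=(r+\chi)\varphi(r+\chi)+(C-\chi)\varphi(r+1)\le1+(C-\chi)\frac zK,$$
we get
$$\mathbb E_\prec\sum_{k\text{ among the first }q}H(W_k\mid Z_{\preceq k},W_{\prec k})\lesssim n\log P\Big(1+(C-\chi)\frac zK\Big).\tag{16}$$

As in [4], average over all demand vectors with distinct entries. Given the first $i-1$ demands, the $i$-th is uniform over $N-i+1$ independent files. The first $i$ caches hold at most $i\gamma NF$ bits about these files in total. The $i$-th term of (16) is therefore, on average, at least
$$F\Big(1-\frac{i\gamma N}{N-i+1}\Big)\ge F\psi(i),\qquad\text{where }\psi(i)=1-\frac{it}{K+1-i}.$$
The function $\psi$ is concave on $[1,z]$, with $\psi(1)=1-\gamma$ and $\psi(z)=0$. Hence
$$\sum_{i=1}^q\psi(i)\ge\frac{1-\gamma}{z-1}\sum_{i=1}^q(z-i)\ge\frac{(1-\gamma)z}2.$$
The last step uses $2\sum_{i\le q}(z-i)=z(z-1)+\theta(1-\theta)$, where $\theta=z-q$. By (16), the DoF is at most $2(K/z+C-\chi)\le2(t+1+C-\chi)$. ∎

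### C. Exceeding $t+C$ with only $C$ precoders

Let $K=8$, $L=3$ and $C=2$. For all disjoint $\lambda=\{i,i'\}$ and $\pi$ with $|\pi|=r$, send new packets in the form
$$\mathbf v\Big(W^{(d_i)}_{\pi\cup\{i'\}}+W^{(d_{i'})}_{\pi\cup\{i\}}\Big)+\mathbf v_0\sum_{k\in\pi}W^{(d_k)}_{\pi\setminus\{k\}},$$
where $\mathbf v$ is fixed. This one-shot linear transmission uses two reports and two precoders, and serves $r+2$ users.

Per block, each file has $r/(9-r)$ packets stored $r-1$ times and $2/(7-r)$ packets stored $r+1$ times. So $r=4$ gives DoF 6 at $t=43/11<4$, and $r=5$ gives DoF 7 at $t=44/9>4$. Memory sharing at $t=4$ gives a DoF strictly above $6=t+C$.
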